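# Sharp Thresholds and Global Period Preservation in Heterogeneous, Weakly Coupled Map Lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Coupled map lattices (CMLs) with nonidentical components model the interaction of different rhythms. Sotelo Herrera, San Martín and Porter constructed approximate periodic orbits of heterogeneous weakly coupled map lattices (HWCMLs) near saddle–node bifurcations, and they suggested that exact ones exist. We give an explicit, phase-dependent threshold for their existence. Above it, we find all nearby periodic orbits, and below it, we compute the length of the laminar regime. We then prove that period preservation is global. For maps with negative Schwarzian derivative, above a second threshold, almost every initial condition converges to an orbit whose period is the least common multiple of the free periods. All estimates are uniform in the size of the lattice. For period-3 logistic oscillators, we find both thresholds in closed form.

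## 1. Introduction

Cells in a tissue, species in a habitat, and vehicles on a road all interact while keeping rhythms of their own. Their differences matter most when some of them are close to losing their rhythm, because a weak interaction can then decide whether the whole system is periodic.

CMLs [2] are a simple setting for this question. We consider $p$ oscillators that evolve according to
$$X_i(n+1)=f_i(X_i(n),R_i)+\varepsilon\sum_{h=1}^p a_{ih}f_h(X_h(n),R_h),\qquad R_i=r_i+k_i\varepsilon, \tag{1}$$
where $\varepsilon>0$ is small. At $R_i=r_i$, the $i$th free oscillator has a cycle of period $q_i$, and some of these cycles are at a saddle–node (SN) bifurcation.

Sotelo Herrera, San Martín and Porter [1] studied (1) with $a_{ih}=1$ for $h\ne i$ and $a_{ii}=0$. Their main theorem gives an approximate orbit of period $q=\operatorname{lcm}(q_1,\dots,q_p)$. It assumes that a derivative along each SN cycle is smaller than $\varepsilon$, which cannot hold for a fixed cycle as $\varepsilon\to0$. They support the existence of exact orbits with a heuristic argument and simulations.

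Several related problems are understood. Hyperbolic states persist under weak coupling, uniformly in network size [3]. Hoppensteadt and Izhikevich [4] derived local normal forms for weakly connected flows and maps, and our Lemma 1 is a reduction of that kind. Baesens and MacKay [5, 6] and Ashwin, Postlethwaite and Sieber [7] analyzed two coupled flows near SN bifurcations, and Anagnostopoulou and Jäger [8] treated externally forced SN bifurcations. The closest global results that we know concern dissipative complex Hénon maps at or near semi-parabolic parameters [9, 10]. We know of no earlier theorem on typical orbits of a lattice with arbitrarily many mutually coupled SN cycles.

In this paper, we replace the approximate orbits of [1] by a classification of exact orbits (Theorem 1), without the small-derivative assumption. We then describe the laminar regime (Theorem 2). Our main result (Theorem 3) shows that the stable orbits of period $q$ attract almost every initial condition, even though the uncoupled lattice is not hyperbolic and can have positive entropy. We finish with examples that can be solved by hand.

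## 2. Theoretical Results

We first fix notation. Each $f_i(x,R)$ is $C^3$, and we abbreviate $f_i(\cdot,r_i)$ to $f_i$. The periods $q_i$ are minimal. For $i\le s$, the cycle is an SN cycle: $(f_i^{q_i})'=1$ and $(f_i^{q_i})''\neq0$ on it. For $i>s$, it is hyperbolic.

The oscillators and their cycles come from a fixed finite list, and
$$|k_i|\le L,\qquad \sum_h|a_{ih}|\le L,\qquad \sum_i|a_{ih}|\le L .$$
Positive constants $C$ and $c$, the symbol $O(\cdot)$, and the meaning of "small" depend only on the list, on $L$, and on a margin $\delta$ when one appears. They do not depend on $p$. We write $\|\cdot\|$ for the maximum norm, $\|\cdot\|_1$ for the sum norm, and $\langle\cdot\rangle$ for the average over $n$.

A *pattern* is a choice of phases for the cycles, that is, a collection of sequences $x_i(n+1)=f_i(x_i(n))$ on them. Up to a common time shift, there are $q_1\cdots q_p/q$ patterns. For $i\le s$, define
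$$w_i(n)=-\frac{(f_i^{q_i})''(x_i(n))}{2q_i},\qquad
D_i=\Big\langle w_i(n)\Big[k_i\,\partial_Rf_i(x_i(n-1))+\sum_h a_{ih}x_h(n)\Big]\Big\rangle. \tag{2}$$
Differentiating $f_i\circ f_i^{q_i}=f_i^{q_i}\circ f_i$ twice gives
$$w_i(n)=w_i(n+1)f_i'(x_i(n)). \tag{3}$$

We use the coordinates $u_i(n)=-w_i(n)\,(X_i(n)-x_i(n))$ for $i\le s$ and $u_i(n)=X_i(n)-x_i(n)$ for $i>s$. Put $u^m=u(qm)$ and fix a small $\rho>0$. An orbit *follows the pattern* up to time $qM$ if $\|u^m\|\le\rho$ for $0\le m\le M$.

### 2.1 Periodic Orbits Far from and Close to Saddle–Node Bifurcations

#### Lemma 1

Let $F$ be the map (1), and fix a multiple $N$ of $q$. Near a pattern, or on a product of compact intervals that the $f_i$ map into their interiors, write
$$F^N(X)_i=f_i^N(X_i)+\eta_i(X).$$
Then $\|\eta\|=O(\varepsilon)$, and the Jacobian matrix of $\eta$ is $O(\varepsilon)$ in both operator norms. If $i\le s$ and $X_i$ is near $x_i(0)$, then
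$$w_i(0)\eta_i=\varepsilon\sum_{n=1}^N w_i(n)\Big[k_i\partial_Rf_i(x_i(n-1))+a_{ii}x_i(n)+\sum_{h\ne i}a_{ih}f_h^n(X_h)\Big]+O(\varepsilon|u_i|+\varepsilon^2). \tag{4}$$
In particular, the map $G:u^m\mapsto u^{m+1}$ satisfies
$$G_i(u)=\begin{cases}u_i+q(u_i^2-\varepsilon D_i)+O(|u_i|^3+\varepsilon\|u\|+\varepsilon^2), & i\le s,\\ \lambda_iu_i+O(u_i^2+\varepsilon), & i>s,\end{cases} \tag{5}$$
where $|\lambda_i|\ne1$. The constants may depend on $N$.

#### Proof of Lemma 1

For $N$ steps, the coupled and free trajectories differ by $O(\varepsilon)$ in the maximum norm. The Jacobian matrix of $F$ is $(\mathrm{Id}+\varepsilon a)\operatorname{diag}(\partial_xf_i)$. Each factor in the chain rule therefore differs from its free counterpart by $O(\varepsilon)$ in both operator norms. This proves the first two bounds.

Taylor's formula in $\varepsilon$ gives
$$\eta_i=\varepsilon\sum_{n=1}^N (f_i^{N-n})'(f_i^n(X_i))\Big[k_i\partial_Rf_i(f_i^{n-1}(X_i))+\sum_ha_{ih}f_h^n(X_h)\Big]+O(\varepsilon^2).$$
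By (3), $w_i(0)(f_i^{N-n})'(x_i(n))=w_i(n)$, which yields (4). Finally, $(f_i^N)''(x_i(0))=-2Nw_i(0)$, so $f_i^N$ acts as $u_i\mapsto u_i+Nu_i^2+O(|u_i|^3)$. Taking $N=q$ gives (5). ∎

#### Lemma 2

If $\varepsilon$ is small and an orbit follows a pattern up to time $qM$, then
$$\|u^m\|\le C\Big(\sqrt\varepsilon+\frac1{m+1}+\frac1{M-m+1}\Big),\qquad 0\le m\le M.$$

#### Proof of Lemma 2

Let $i\le s$. By (5), there is a constant $K$ such that the increment of $u_i$ lies between $qu_i^2/2$ and $2qu_i^2$ when $K\sqrt\varepsilon\le|u_i|\le\rho$. For smaller $|u_i|$, the increment is $O(\varepsilon)$.

If $u_i^m>K\sqrt\varepsilon$, then $1/u_i$ stays positive and drops by at least $1/4$ at each later step, so $(M-m)u_i^m\le4$. If $u_i^m<-2K\sqrt\varepsilon$, then $u_i$ has been increasing since time $0$, and $1/|u_i|$ has grown by at least $1/4$ at each step. Thus $m|u_i^m|\le4$.

For $i>s$, iterating (5) forward if $|\lambda_i|<1$, or backward if $|\lambda_i|>1$, gives $|u_i^m|\le C(\varepsilon+e^{-cm}+e^{-c(M-m)})$. ∎

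#### Theorem 1

There is a constant $C_0$ such that the following holds for small $\varepsilon$ and every pattern.

**(a)** Suppose that $D_i\ge C_0\sqrt\varepsilon$ for all $i\le s$. Then exactly $2^s$ periodic orbits follow the pattern forever, one for each $\sigma\in\{-1,1\}^s$. They are hyperbolic, have minimal period $q$, and satisfy
$$u_i(n)=\sigma_i\sqrt{\varepsilon D_i}+O(\varepsilon/\sqrt{D_i})\quad(i\le s),\qquad u_i(n)=O(\varepsilon)\quad(i>s).$$
The unstable dimension is the number of positive $\sigma_i$ plus the number of repelling free cycles. Every orbit that follows the pattern forever converges to one of these orbits.

**(b)** Suppose that $D_i\le-C_0\sqrt\varepsilon$ for some $i\le s$. Then no orbit follows the pattern forever.

**Remark.** Under the usual transversality condition $\langle w_i(n)\partial_Rf_i(x_i(n-1))\rangle\ne0$, Theorem 1 locates the threshold in $R_i$ to within $O(\varepsilon^{3/2})$. For fixed $D_i>0$, the displacement from an SN cycle has order $\sqrt\varepsilon$, so it has no expansion in integer powers of $\varepsilon$.

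#### Proof of Theorem 1

By Lemma 2, an orbit that follows the pattern forever eventually satisfies $\|u^m\|\le K\sqrt\varepsilon$. Enlarge $K$ so that $K^2>2|D_i|$ for all $i\le s$. On this ball,
$$G_i(u)-u_i=q(u_i^2-\varepsilon D_i+e_i),\qquad |e_i|\le C_1\varepsilon^{3/2}\qquad(i\le s). \tag{6}$$
Take $C_0=\max(4C_1,1)$. In case (b), the increments of $u_i$ are at least $\frac34q\varepsilon|D_i|$, which is impossible for a bounded orbit.

In case (a), put $b_i=\sqrt{\varepsilon D_i}\ge\varepsilon^{3/4}$. The increment (6) is at most $-\frac3{16}qb_i^2$ when $|u_i|\le3b_i/4$, and its modulus is always $O(\varepsilon)<b_i/4$. Hence $u_i$ either stays above $b_i/2$ or eventually stays below $-b_i/2$. The orbit therefore eventually stays in one of the boxes
$$B_\sigma=\{\|u\|\le K\sqrt\varepsilon,\ \ \sigma_iu_i\ge b_i/2\text{ for }i\le s\}.$$

By (5) and (6), $G_i(u)-u_i$ has opposite signs on the two $i$th faces of $B_\sigma$, for every $i$. The Poincaré–Miranda theorem gives a fixed point in $B_\sigma$. The stated expansions at $n=0$ follow from (5) and (6). They extend to all $n$ because, by (3), $u_i(n+1)=u_i(n)+O(\varepsilon)$ for $i\le s$. Any period of this orbit is a multiple of every $q_i$, so its minimal period is $q$.

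On $B_\sigma$, the Jacobian matrix of $G$ is a diagonal matrix plus $O(\varepsilon)$. The diagonal entries are $1+2qu_i$ for $i\le s$ and $\lambda_i+O(\sqrt\varepsilon)$ for $i>s$. Their moduli differ from $1$ by at least $c\varepsilon^{3/4}$. Gershgorin's theorem now gives hyperbolicity and the unstable dimension.

Finally, take two orbits that stay in the convex set $B_\sigma$. Let $\Delta_+$ and $\Delta_-$ be the maximum norms of the expanding and contracting components of their difference. If $\Delta_+>\Delta_-$ at some time, then this inequality persists and $\Delta_+$ grows geometrically, which is impossible. Thus $\Delta_+\le\Delta_-$ at all times, and $\Delta_-$ decays geometrically. This proves uniqueness and convergence. ∎

### 2.2 Type-I Intermittency Near Saddle–Node Bifurcations

Below the threshold, orbits drift through a narrow channel, as in the scenario of Pomeau and Manneville [11]. The most negative $D_i$ determines how long the lattice remains laminar.

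#### Theorem 2

Suppose that $d=-\min_{i\le s}D_i\ge\delta>0$ and that $\varepsilon$ is small. Put $b=\sqrt{\varepsilon d}$. No orbit follows the pattern for longer than $\pi/b+C\log(1/\varepsilon)$.

Suppose also that the hyperbolic cycles are attracting, that $\|u(0)\|\le\rho$, and that $u_i(0)\le-\rho/2$ for all $i\le s$. Then the orbit follows the pattern for a time
$$\frac{\pi}{\sqrt{\varepsilon d}}+O(\log(1/\varepsilon)).$$
During this time, each oscillator with $D_i=-d$ satisfies
$$\arctan\frac{u_i(qm)}b=-\frac\pi2+bqm+O(\sqrt\varepsilon\log(1/\varepsilon)).$$

#### Proof of Theorem 2

Put $\alpha_i^m=\arctan(u_i^m/b)$. Since $\varepsilon\le b^2/\delta$, equation (5) and the mean value theorem give
$$\alpha_i^{m+1}-\alpha_i^m=qb\left[\frac{(u_i^m)^2-\varepsilon D_i}{(u_i^m)^2+b^2}+O(\|u^m\|+\varepsilon)\right].$$
The fraction is at most $1$, and it equals $1$ when $D_i=-d$. For such an $i$, the increments exceed $qb/2$, so the orbit follows the pattern for only $M=O(\varepsilon^{-1/2})$ steps of $G$. Lemma 2 then gives $\sum_{m\le M}\|u^m\|=O(\log(1/\varepsilon))$. Consequently, for $m\le M+1$,
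$$\alpha_i^m-\alpha_i^0\le bqm+O(b\log(1/\varepsilon)),$$
with equality when $D_i=-d$. The range of $\alpha_i$ has length $\pi$, which proves the upper bound.

Under the additional hypotheses, $\alpha_i^0=-\pi/2+O(b)$ for all $i\le s$. The orbit can leave only by reaching $u_i>\rho$ for some $i\le s$, and there $\alpha_i=\pi/2-O(b)$. This proves the remaining claims. ∎

### 2.3 Period Preservation for Almost Every Initial Condition

So far, we have considered only orbits near a pattern. For a global result, we make the following assumption.

**(G)** Each $f_i$ maps a compact interval $I_i$ into its interior. Its critical points are nondegenerate, and its Schwarzian derivative is negative elsewhere. The hyperbolic cycles with $i>s$ are attracting. The basin of the $i$th cycle is dense in $I_i$ and contains the critical points and the endpoints of $I_i$.

For an SN cycle, the *basin* consists of the points that converge to the cycle without landing on it.

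Assumption (G) holds for the logistic map with $1<r_i<4$ whenever it has an attracting or SN cycle. The critical point lies in the basin by Singer's theorem, and the basin is dense because there are no wandering intervals [12]. One takes for $I_i$ an interval with suitable endpoints in the basin, close to $0$ and $1$.

During a transient, an SN oscillator must withstand neighbors that may be chaotic. For $i\le s$, we therefore define
$$D_i^*=\big\langle w_i(n)[k_i\partial_Rf_i(x_i(n-1))+a_{ii}x_i(n)]\big\rangle+\sum_{h\ne i}\min_\mu\int\frac{a_{ih}}{q_i}\sum_{n=1}^{q_i}w_i(n)f_h^n(y)\,d\mu(y), \tag{7}$$
where $\mu$ ranges over the $f_h^{q_i}$-invariant probability measures on $I_h$. This is a problem of ergodic optimization [13]. The map $f_h$ permutes these measures, so $D_i^*$ does not depend on the phases. Taking $\mu$ on the cycle of $f_h$ shows that $D_i\ge D_i^*$ for every pattern.

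#### Theorem 3

Assume (G), and suppose that $D_i^*\ge\delta>0$ for all $i\le s$. For small $\varepsilon$, the CML (1) has exactly $q_1\cdots q_p/q$ attracting periodic orbits in $\prod_iI_i$, one for each pattern. Each has minimal period $q$. Lebesgue-almost every initial condition in $\prod_iI_i$ converges to one of them.

The classical counterpart is the theorem that a non-attracting hyperbolic basic set of a $C^2$ diffeomorphism has a stable set of zero volume [14]. Here the map has critical points, and the hyperbolicity disappears as $\varepsilon\to0$. We will show that uncaptured orbits lose volume at a rate of order $\sqrt\varepsilon$, whereas the coupling changes this rate by only $O(\varepsilon)$.

We begin with a single oscillator. A weak limit of empirical measures is invariant, so long time averages are asymptotically bounded below, uniformly in $y$, by the minima in (7). We can thus fix a multiple $N$ of $q$, and then decrease $\rho$, so that (4) gives
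$$w_i(0)\eta_i(X)\ge N\delta\varepsilon/2\qquad\text{whenever } i\le s\text{ and }|u_i|\le\rho. \tag{8}$$
This holds at every point of the $i$th cycle and for all positions of the other oscillators. Also fix $A$ such that $\|\eta\|\le A\varepsilon$.

Drop the index $i$ and put $g=f^N$. The cycle points are fixed by $g$. Near an SN point, $g(u)=u+Nu^2+O(|u|^3)$, and we may assume that $g$ is increasing and convex for $|u|\le\rho$.

Call a step $x\mapsto g(x)+\eta$ *admissible* if $|\eta|\le A\varepsilon$ and if, whenever $x$ is in the region $|u|\le\rho$ of an SN point, the kick $\eta$ decreases $u$ by at least $N\delta\varepsilon/2$. By (8), every coordinate of an $F^N$-orbit makes admissible steps.

Let $P$ be the union of the cycle and the forward $g$-orbits of the following points of the basin:

- the critical points of $g$;
- the endpoints of $I$;
- in the SN case, one point with $0<u<\rho$ next to each cycle point.

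The set $P$ is compact and forward invariant. It accumulates only at the cycle, and in the SN case only from the side $u<0$.

Let $J$ denote a component of $I\setminus P$. Each component of $g^{-n}(J)$ lies in $I\setminus P$ and is mapped diffeomorphically onto $J$. We call the inverse maps *branches*. Next to an SN point lies a component $J^*=\{0<u<\rho^*\}$ with $\rho^*<\rho$. Let $\psi_*$ be the branch of $g^{-1}$ on $J^*$ that fixes the SN point.

#### Lemma 3

The Poincaré series
$$\phi(y)=\sum_{n\ge0}\ \sum_{g^n(x)=y}\frac1{|(g^n)'(x)|}$$
converges locally uniformly on each $J$. It satisfies
$$\phi=1+\sum_\psi h_\psi,\qquad h_\psi=|\psi'|\,\phi\circ\psi, \tag{9}$$
where $\psi$ ranges over the branches of $g^{-1}$ on $J$. On $J^*$, as $u\downarrow0$, we have $\phi=O(1/u)$, the function $h_{\psi_*}$ is decreasing in $u$, and every other $h_\psi$ has a finite limit.

#### Proof of Lemma 3

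Each term of the series is $|\psi'|$ for a branch $\psi$ of some $g^{-n}$. For $n\ge1$, this branch has positive Schwarzian derivative, so $|\psi'|^{-1/2}$ is concave. Hence $|\psi'|$ is convex. Concavity also shows that the ratios of its values on a compact subinterval of $J$ are bounded independently of $\psi$.

Because the basin is dense, $J$ contains an interval $V$ that no orbit visits twice. The sets $g^{-n}(V)$ are disjoint, so $\int_V\phi\le|I|$. The series thus converges at some point of $J$, and therefore locally uniformly on $J$. Grouping terms by their first backward step gives (9). Both $\phi$ and the $h_\psi$ are convex.

Now work on $J^*$. If $\psi\ne\psi_*$, then $\psi(0+)$ is a preimage of the SN point that lies neither on the cycle nor in the basin. It is therefore outside $P$, and $h_\psi$ has a finite limit at $0$. Put $\chi=1+\sum_{\psi\ne\psi_*}h_\psi$. Grouping terms by their number of initial $\psi_*$-steps gives
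$$\phi(u)=\sum_{m\ge0}\chi(\psi_*^m(u))\,(\psi_*^m)'(u),$$
and $1\le\chi\le C$ near $0$.

The iterates $\psi_*^m$ are concave, so
$$(u-\psi_*(u))\sum_{m\ge0}(\psi_*^m)'(u)\le\sum_{m\ge0}\big(\psi_*^m(u)-\psi_*^{m+1}(u)\big)=u.$$
Since $u-\psi_*(u)\ge cu^2$, we obtain $\phi=O(1/u)$. Moreover, $(\psi_*^m)'(0+)=1$ for every $m$, so $\phi$ and $h_{\psi_*}$ tend to infinity at $0$. A convex function with this property is decreasing near $0$. ∎

#### Lemma 4

For small $\varepsilon$, there are open sets $E,Q\subset I$ and a number $\Phi=O(\varepsilon^{-1/2})$ with the following properties.

**(i)** An admissible step from $I\setminus E$ does not end in $E$. A sequence of admissible steps either stays in $E$ forever or eventually stays in one component of $Q$. Each such component is an interval within $O(\sqrt\varepsilon)$ of a cycle point, on the side $u<0$ in the SN case. On $Q$, we have $|g'|\le1-c\sqrt\varepsilon$.

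**(ii)** The convex hull $\widehat E$ of $E\cap J$ is at distance at least $c\sqrt\varepsilon$ from $P$. The function $\log|g'|$ is $C$-Lipschitz on $\widehat E$, and $\phi\le\Phi$ within $A\varepsilon$ of $\widehat E$. For $y\in\widehat E$,
$$\sum_\psi\sup_\eta h_\psi(y-\eta)\le\phi(y)-\tfrac12. \tag{10}$$
Here $|\eta|\le A\varepsilon$, and for $\psi=\psi_*$ we allow only kicks that decrease $u$.

**(iii)** Let $Y(m)$ and $\tilde Y(m)$, for $0\le m\le n$, be admissible sequences in $E$ with kicks $\eta_m$ and $\tilde\eta_m$. Suppose that they use the same branches, so that $Y(m)=\psi_m(Y(m+1)-\eta_m)$ and $\tilde Y(m)=\psi_m(\tilde Y(m+1)-\tilde\eta_m)$. Then
$$\sum_{m=0}^n|Y(m)-\tilde Y(m)|\le2\Phi\Big(|Y(n)-\tilde Y(n)|+\sum_{m<n}|\eta_m-\tilde\eta_m|\Big). \tag{11}$$

#### Proof of Lemma 4

(i) Put $\kappa=\sqrt{\delta/8}$, and let $K$ be large. In the SN case, take the following sets around each cycle point:
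$$W_0=\{-\rho\le u\le\kappa\sqrt\varepsilon\},\qquad Q=\{-K\sqrt\varepsilon<u<-\kappa\sqrt\varepsilon\}.$$
An admissible step decreases $u$ by at least $N\delta\varepsilon/4$ when $|u|\le\kappa\sqrt\varepsilon$. It increases $u$ by at least $c\varepsilon$ when $-\rho\le u\le-K\sqrt\varepsilon$. Since $g$ is increasing, both sets are forward invariant, and every admissible sequence in $W_0$ enters $Q$.

For an attracting cycle, the sets $W_0=\{|u|\le\rho\}$ and $Q=\{|u|<K\sqrt\varepsilon\}$ have the same properties. The bound on $g'$ is immediate in both cases.

Only finitely many points of $P$ lie outside $\{-\rho<u\le0\}$, or outside $\{|u|<\rho\}$ in the attracting case. Working backward along their orbits, surround them by closed intervals that do not depend on $\varepsilon$. Choose each interval so that $g$ maps it into the interior of the next one or into $\{-\rho<u<0\}$ (respectively, $\{|u|<\rho\}$). Let $W$ be the union of $W_0$ and these intervals, and put $E=I\setminus W$. This proves (i).

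(ii) The set $E$ meets finitely many components $J$. Its distance from their endpoints is at least $c$, except at an SN endpoint of $J^*$, where it is at least $c\sqrt\varepsilon$. The bounds on $\log|g'|$ and $\phi$ follow, the latter from Lemma 3.

For $\psi\neq\psi_*$, uniform continuity gives $h_\psi(y-\eta)\le h_\psi(y)+o(1)$ as $\varepsilon\to0$, uniformly in $y$. The same holds for $\psi_*$ away from the SN point. Near that point, $h_{\psi_*}(y-\eta)\le h_{\psi_*}(y)$ by monotonicity and the sign of the kick. Thus (9) implies (10).

(iii) Let $\ell_m$ be the integral of $\phi$ over the interval between $Y(m)$ and $\tilde Y(m)$. By a change of variables, $\ell_m$ is the integral of $h_{\psi_m}$ between $Y(m+1)-\eta_m$ and $\tilde Y(m+1)-\tilde\eta_m$. If $\psi_m=\psi_*$, then $Y(m)\in J^*$, so $\eta_m$ has the sign required in (10). Splitting the integral at $\tilde Y(m+1)-\eta_m$ gives
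$$\ell_m\le\ell_{m+1}-\tfrac12|Y(m+1)-\tilde Y(m+1)|+\Phi|\eta_m-\tilde\eta_m|.$$
Sum over $m$ and use $1\le\phi\le\Phi$. ∎

#### Proof of Theorem 3

Theorem 1 gives one attracting orbit for each pattern. It suffices to show that these orbits attract almost every point, because any further attracting orbit would have an open basin. In this proof, time counts iterates of $F^N$.

*Step 1: Reduction.* By Lemma 4(i), every orbit eventually stays in a set
$$U=\prod_{i\in S}E_i\times\prod_{i\in T}Q_i,$$
where $S$ and $T$ partition the sites and $Q_i$ now denotes a single component. If $S$ is empty, the orbit follows a pattern, with $u_i<0$ for $i\le s$. By Theorem 1, it converges to the attracting orbit of that pattern.

Let $S$ be nonempty. The Jacobian determinant of $F$ vanishes only on finitely many hyperplanes, so preimages of null sets are null. It is therefore enough to show that the points that never leave $U$ form a null set.

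Fix $X_T(0)$. Let $\Lambda_n$ be the open set of values $X_S(0)$ whose orbits stay in $U$ up to time $n$. By Fubini's theorem, it suffices to prove that $\operatorname{Leb}(\Lambda_n)\to0$.

For $i\in S$, Lemma 4(ii) lets us write
$$X_i(m)=\psi_{i,m}\big(X_i(m+1)-\eta_i(X(m))\big)$$
with a unique branch $\psi_{i,m}$. We call the collection of these branches the *itinerary*. It is locally constant on $\Lambda_n$.

*Step 2: Injectivity and the Jacobian.* Let $\Delta(m)$ be the difference of two such trajectories with the same itinerary. By Lemma 1, their kicks differ by at most $C\varepsilon\|\Delta(m)\|_1$ in the sum norm. Apply (11) on $S$. On $T$, use $\Delta_T(0)=0$ and the contraction on $Q$. We obtain
$$\sum_{m\le n}\|\Delta(m)\|_1\le C\varepsilon^{-1/2}\Big(\|\Delta_S(n)\|_1+\varepsilon\sum_{m\le n}\|\Delta(m)\|_1\Big).$$
For small $\varepsilon$, the last sum can be absorbed into the left side. Hence
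$$\sum_{m\le n}\|\Delta(m)\|_1\le C\varepsilon^{-1/2}\|\Delta_S(n)\|_1,\qquad
\|\Delta_T(n)\|_1\le C\varepsilon\sum_{m<n}\|\Delta(m)\|_1\le\|\Delta_S(n)\|_1. \tag{12}$$

The map $X_S(0)\mapsto X_S(n)$ is therefore injective for each itinerary. Applying (12) to nearby trajectories, at each time $m\le n$, shows that $X_S(0)\mapsto X_S(m)$ is a local diffeomorphism. It also shows that $H_m=\partial X_T(m)/\partial X_S(m)$ has sum norm at most $1$. Consequently,
$$\frac{\partial X_S(m+1)}{\partial X_S(m)}=\operatorname{diag}(g_i')+\partial_S\eta_S+(\partial_T\eta_S)H_m=\operatorname{diag}(g_i')\,(\mathrm{Id}+O(\varepsilon)).$$
The eigenvalues of the last factor are within $C\varepsilon$ of $1$, so
$$\left|\det\frac{\partial X_S(n)}{\partial X_S(0)}\right|\ge e^{-Cn|S|\varepsilon}\prod_{m<n}\prod_{i\in S}|g_i'(X_i(m))|. \tag{13}$$

*Step 3: Removing the memory of the captured oscillators.* The captured coordinates $X_T(m)$ depend on the earlier part of the itinerary, which prevents us from summing (13) one step at a time. We therefore freeze them at the nearby cycle points $x_T$.

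Given $z\in\prod_{i\in S}E_i$ and an itinerary that ends at $z$, put $Z(n)=z$ and solve backward:
$$Z_i(m)=\psi_{i,m}\big(Z_i(m+1)-\eta_i(Z(m),x_T)\big),\qquad i\in S.$$
A solution exists by Brouwer's theorem on the box $\prod_i\psi_{i,m}([Z_i(m+1)-A\varepsilon,\,Z_i(m+1)+A\varepsilon])$. Choose one that depends only on $Z(m+1)$ and the branches at step $m$. These steps are admissible, so $Z_i(m)\in E_i$ by Lemma 4(i).

Suppose that a true trajectory has this itinerary and satisfies $X_S(n)=z$. Since $\|X_T(m)-x_T\|=O(\sqrt\varepsilon)$, the kicks on $S$ for the two sequences differ in the sum norm by at most
$$C\varepsilon\|X_S(m)-Z(m)\|_1+C|S|\varepsilon^{3/2}.$$
Using (11) and absorbing the first term as before gives
$$\sum_{m\le n}\|X_S(m)-Z(m)\|_1\le Cn|S|\varepsilon.$$
Because $\log|g_i'|$ is Lipschitz, (13) remains true with $Z_i(m)$ in place of $X_i(m)$ and a larger $C$.

*Step 4: Summing over itineraries.* Fix the branches after step $m$. This fixes $Z(m+1)$. By (10), summing over the branches at step $m$ gives
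$$\sum\ \prod_{i\in S}\frac{\phi_i(Z_i(m))}{|g_i'(Z_i(m))|}\le\prod_{i\in S}\big(\phi_i(Z_i(m+1))-\tfrac12\big)\le e^{-c|S|\sqrt\varepsilon}\prod_{i\in S}\phi_i(Z_i(m+1)).$$
Apply this inequality for $m=0,\dots,n-1$ in turn, starting from $\phi_i\ge1$. The sum over all itineraries that end at $z$ satisfies
$$\sum\ \prod_{m<n}\prod_{i\in S}\frac1{|g_i'(Z_i(m))|}\le\Phi^{|S|}e^{-cn|S|\sqrt\varepsilon}.$$

By Step 2, the point $z$ has at most one preimage in $\Lambda_n$ for each itinerary. The change-of-variables formula now yields
$$\operatorname{Leb}(\Lambda_n)\le(C\Phi)^{|S|}\exp\big(-n|S|(c\sqrt\varepsilon-C\varepsilon)\big).$$
This tends to $0$ once $\varepsilon<(c/C)^2$, a condition that involves neither $p$ nor $S$. ∎

**Remark.** The number $D_i^*$ is the infimum of $D_i$ over all choices of periodic orbits for the other oscillators. To see this, note that each minimum in (7) is also the minimum of the corresponding $N$-step average over $g$-invariant measures, where $g=f_h^N$. It is attained by an ergodic measure.

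If this measure is not on the distinguished cycle, take a generic recurrent point $y\notin P$ and a compact interval $V\subset J$ around it. Because $\phi$ converges uniformly on $V$, the branches associated with late, close returns of $y$ map $V$ into itself. Their fixed points are periodic, and their orbits track that of $y$ with total error at most $\int_V\phi$. Their time averages therefore converge to the minimum. These periodic orbits are repelling because $\phi$ is finite on them.

By Theorem 1(b), if $D_i^*<0$, then some periodic orbit of the uncoupled lattice has no continuation for small $\varepsilon$. The second threshold is thus the sharp threshold for the survival of all free periodic orbits.

## 3. Explicit Computations

### 3.1 Logistic Oscillators with a Period-3 Orbit

Let $f_i(x,R)=Rx(1-x)$ and $r_i=r=1+2\sqrt2$. The substitution $t=r(1-2x)$ turns $f_i$ into $\mathcal T(t)=(t^2-7)/2$. The SN cycle consists of the roots of $t^3+t^2-9t-1$, namely $t_0\approx-0.110$, $t_1\approx-3.494$, and $t_2\approx2.604$.

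Reduction modulo this cubic gives
$$(\mathcal T^3)''(t_n)=t_{n+1}t_{n+2}+t_n^2t_{n+2}+t_n^2t_{n+1}^2=49\,\omega_n,\qquad \omega_n=\frac{t_n^2-4t_n-3}{14}.$$
The weight $w$ at $t_n$ is therefore $49r\omega_n/3$, and $(\omega_0,\omega_1,\omega_2)\approx(-0.182,\,1.656,\,-0.474)$. The first four power sums of the roots are $-1$, $19$, $-25$, and $195$. They give $\sum_n\omega_n=1$ and
$$\sum_n\omega_nt_{n+j}=-7,\ 5,\ 1\qquad\text{for } j=0,1,2.$$

Suppose that oscillator $i$ starts at $t_{\theta_i}$. Since $\partial_Rf_i(x_i(n-1))=x_i(n)/r$, equation (2) becomes
$$D_i=\frac{49\sqrt2}9\Big(k_i+\sum_ha_{ih}\gamma_{\theta_h-\theta_i}\Big),\qquad(\gamma_0,\gamma_1,\gamma_2)=(1+2\sqrt2,\ 1-\sqrt2,\ 1), \tag{14}$$
with phases taken modulo 3. As a check, coupling identical synchronous oscillators simply multiplies $R$ by $1+\varepsilon\sum_ha_{ih}$, which agrees with $\gamma_0=r$.

For nonnegative $a_{ih}$, evaluating (7) requires the maximum of $\int(\omega_0t+\omega_1\mathcal T(t)+\omega_2\mathcal T^2(t))\,d\mu$ over $\mathcal T^3$-invariant measures. Recurrent points lie in $[\mathcal T(0),\mathcal T^2(0)]=[-7/2,21/8]$. Points of $(t_2,21/8]$ map into $(t_0,0)$, where $\mathcal T^3$ moves them monotonically toward $t_0$, so they are not recurrent. Hence $y=\mathcal T(t)\le t_2$ almost everywhere.

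The integrand is at most
$$|\omega_0|\sqrt{2y+7}+\omega_1y+\omega_2(y^2-7)/2.$$
This expression increases on $[-7/2,t_2]$, because $\omega_2<0$ and $\omega_1+\omega_2t_2>0$. Its value at $t_2$ is $5$, which is attained by the cycle itself. For the all-to-all coupling of [1], we conclude that
$$D_i^*=\frac{49\sqrt2}9\big(k_i-(\sqrt2-1)(p-1)\big).$$

Fix $p$ and the $k_i$, and let $\varepsilon$ be small.

- If every $k_i>(\sqrt2-1)(p-1)$, then there are exactly $3^{p-1}$ attracting periodic orbits. All have period 3, and together they attract almost every point of $\prod_iI_i$.
- If some $k_i<(\sqrt2-1)(p-1)$, then no orbit follows forever the pattern in which all other oscillators are one step ahead of oscillator $i$.

For the choice $R_i=r_i+\varepsilon$ of [1], the first alternative holds when $p\le3$ and the second holds when $p\ge4$. For fixed cycles, the persistence suggested in [1] therefore needs a threshold condition.

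### 3.2 Oscillators with Different Periods

If $q_i$ and $q_h$ are coprime, then $\langle w_ix_h\rangle=\langle w_i\rangle\langle x_h\rangle$. Suppose that the period-3 logistic oscillator is coupled with unit weight to one hyperbolic partner whose cycle has mean $\bar y$ and period not divisible by 3. The local threshold is then $k=-r\bar y/\sqrt2$.

The partner $y\mapsto\cos(1.9y)$ used in [1] has a 4-cycle near $(0.02,\,1.00,\,-0.32,\,0.82)$, which gives $k\approx-1$. The simulations reported in [1] for $\varepsilon=10^{-4}$ put the transition between $k=1$ and $k=2$. The magnitudes are compatible but the signs differ, and we have not identified the reason.

Theorem 3 also gives a rigorous form of period preservation in a period-doubling cascade. Take two oscillators that satisfy (G), with attracting hyperbolic cycles of periods $3\cdot2^j$ and $2^l$, where $j\le l$. For small $\varepsilon$, almost every orbit has asymptotic period $3\cdot2^l$, whatever the value of $j$. There are exactly $2^j$ attracting periodic orbits. Each free period doubling thus doubles the number of attractors and leaves their period unchanged.

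## 4. Conclusions and Discussion

We have shown that two explicit quantities organize an HWCML near SN bifurcations. The signs of the $D_i$ decide whether a phase pattern survives. They determine all periodic orbits near a surviving pattern, and the most negative $D_i$ gives the laminar length near a destroyed one. When the worst-case values $D_i^*$ are positive and (G) holds, the least common multiple of the free periods is the asymptotic period of almost every orbit. The admissible coupling depends on the total weight at each site, but not on the number of sites.

Some regimes remain outside these results. Theorem 1 does not cover $|\min_iD_i|<C_0\sqrt\varepsilon$. When two oscillators are this close to threshold, the analysis of flows in [7] indicates that Hopf and global bifurcations can intervene. We have not treated cycles with multiplier exactly $-1$, and Theorem 2 concerns a single laminar passage and not the statistics of bursts. Finally, we do not know the typical behavior when some $D_i^*$ is negative but some patterns survive. In that range, bursts can change the relative phases, and it is natural to ask whether they almost surely lead the lattice to a surviving pattern.

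## References

[1] M. D. Sotelo Herrera, J. San Martín, M. A. Porter, Heterogeneous, weakly coupled map lattices, arXiv:1408.0303.

[2] K. Kaneko (ed.), *Theory and Applications of Coupled Map Lattices*, Wiley, 1993.

[3] R. S. MacKay, J.-A. Sepulchre, Multistability in networks of weakly coupled bistable units, *Physica D* 82 (1995) 243–254.

[4] F. C. Hoppensteadt, E. M. Izhikevich, *Weakly Connected Neural Networks*, Springer, 1997, Chapters 5 and 7.

[5] C. Baesens, R. S. MacKay, Resonances for weak coupling of the unfolding of a saddle-node periodic orbit with an oscillator, *Nonlinearity* 20 (2007) 1283–1298.

[6] C. Baesens, R. S. MacKay, Interaction of two systems with saddle-node bifurcations on invariant circles. I. Foundations and the mutualistic case, arXiv:1309.6954.

[7] P. Ashwin, C. Postlethwaite, J. Sieber, Local interaction of two systems with saddle-node bifurcations: mutualistic and mixed cases, arXiv:2605.03557.

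[8] V. Anagnostopoulou, T. Jäger, Nonautonomous saddle-node bifurcations: random and deterministic forcing, arXiv:1105.5094.

[9] R. Radu, R. Tanase, Semi-parabolic tools for hyperbolic Hénon maps and continuity of Julia sets in $\mathbb C^2$, arXiv:1508.03625.

[10] M. Lyubich, H. Peters, Structure of partially hyperbolic Hénon maps, arXiv:1712.05823.

[11] Y. Pomeau, P. Manneville, Intermittent transition to turbulence in dissipative dynamical systems, *Commun. Math. Phys.* 74 (1980) 189–197.

[12] W. de Melo, S. van Strien, *One-Dimensional Dynamics*, Springer, 1993.

[13] O. Jenkinson, Ergodic optimization in dynamical systems, *Ergodic Theory Dynam. Systems* 39 (2019) 2593–2618.

[14] R. Bowen, D. Ruelle, The ergodic theory of Axiom A flows, *Invent. Math.* 29 (1975) 181–202.
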